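\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Car}{\mathcal{C}^{d}_{ar}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bU}{\mathbf{U}}

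\begin{document}

\title[H\"older stability of Archimedean copulas]{Sharp H\"older stability of
Archimedean copulas with respect to their Kendall distribution function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dietrich recently proved that a $d$-dimensional Archimedean copula is
determined by its Kendall distribution function. We show that the copula is
even a H\"older continuous function of its Kendall distribution function,
uniformly over the whole Archimedean class and without regularity
assumptions. The dependence is Lipschitz exactly when $d\leq 3$. The critical
H\"older exponent equals $2/3$ for $d=4$ and is asymptotic to
$\frac{16}{3\ln 3}\,d^{-1}(3/4)^{d/2}$ as $d\to\infty$. The proof reduces the
problem to the mixing rate of a Markov chain, which is governed by an
inequality for cross-ratios. As applications we characterize the Kendall
distribution functions of Archimedean copulas in every dimension and obtain
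uniform rates of convergence for the estimator of Genest, Ne\v{s}lehov\'a and
Ziegel.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A $d$-dimensional copula $C$ is Archimedean, in symbols $C\in\Car$, if it has
the form
\[
  C(v_1,\ldots,v_d)=\psi\big(\varphi(v_1)+\cdots+\varphi(v_d)\big)
\]
for a generator $\psi$ with pseudo-inverse $\varphi$. Nonparametric inference
in this class usually goes through the Kendall distribution function $K_C$,
the distribution function of $C(\bU)$ for $\bU\sim C$: one estimates $K_C$
from the data and then inverts the map $C\mapsto K_C$. Injectivity of this map
on $\Car$ is due to Genest and Rivest \cite{GR} for $d=2$ and to Genest,
Ne\v{s}lehov\'a and Ziegel \cite{GNZ} for $d=3$. The case $d\geq4$ was
conjectured in \cite{GNZ} and has recently been settled by Dietrich \cite{D}.

Since $K_C$ is never known exactly, one needs to know how an error in $K_C$
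affects $C$. Qualitative convergence results can be found in \cite{GNZ,KDT},
but we are not aware of a modulus of continuity for the inverse map in any
dimension $d\geq3$. Let $d_\infty$ be the uniform distance of copulas and let
$\rho$ be the L\'evy distance of distribution functions, which metrizes weak
convergence. Call $\alpha\in(0,1]$ \emph{admissible} in dimension $d$ if there
is a constant $c=c(d,\alpha)$ such that
\begin{equation}\label{eq:holder}
  d_\infty(C_1,C_2)\leq c\,\rho(K_{C_1},K_{C_2})^{\alpha}
  \qquad\text{for all }C_1,C_2\in\Car,
\end{equation}
and let $\alpha_d$ be the supremum of the admissible exponents. Our main
result is the following.

\begin{theorem}\label{thm:main}
Admissible exponents exist in every dimension $d\geq2$. Moreover:
\begin{enumerate}
\item For $d\in\{2,3\}$ inequality \eqref{eq:holder} holds with $\alpha=1$ and
$c=3d+1$.
\item $\alpha_4=\frac23$, and $\alpha_d\leq\frac{2}{d-1}<1$ for every $d\geq4$.
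\item As $d\to\infty$,
\[
  \alpha_d=\big(1+o(1)\big)\,\frac{16}{3\ln3}\cdot\frac1d\,
  \Big(\frac34\Big)^{d/2}.
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{D} is the case $K_{C_1}=K_{C_2}$ of
\eqref{eq:holder}; it is not used in our proof. Stability also yields
existence. Let $\cK$ be the set of all distribution functions $K$ of
probability measures on $[0,1]$ that satisfy $K(t)\geq t$ on $[0,1]$. Since
$C(\bU)\leq U_1$, we have $K_C\in\cK$ for every copula $C$.

\begin{theorem}\label{thm:range}
Let $d\geq2$. The map $C\mapsto K_C$ is a homeomorphism of the closure of
$\Car$ onto $\cK$. The image of $\Car$ consists exactly of those $K\in\cK$
for which $K(t^-)>t$ for all $t\in(0,1)$. In particular, it does not depend
on $d$.
\end{theorem}

For $d=2$ the condition $K(t^-)>t$ goes back to \cite{GR}, and \cite{NQRU}
shows that every $K\in\cK$ belongs to exactly one associative bivariate
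copula. In general dimension, empirical Kendall distribution functions were
inverted in \cite{GNZ} by a recursion which is also our starting point.

Here is an outline of the proof of Theorem~\ref{thm:main}. We discretize the
two copulas, join their Kendall distribution functions by a path, and
differentiate the recursion along this path. The result is a Poisson equation
for a Markov chain which jumps from $z$ to $r>z$ with probability proportional
to $(r-z)^{d-2}\,m(\dd r)$, for some discrete measure $m$
(Lemma~\ref{lem:linear}). Any rate at which this chain forgets its starting
point, uniformly in $m$, is an admissible exponent
(Proposition~\ref{prop:holder}). Two copies of the chain can remain
distinguishable only if their paths interlace. The probability of losing this
distinction in one step is then bounded below by a power of the cross-ratio of
four consecutive points. The asymptotically extremal case is that of equally
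spaced points, whose cross-ratio is $3/4$ (Lemma~\ref{lem:cross} and
Proposition~\ref{prop:mixing}). Equally spaced atoms also provide the matching
upper bound (Proposition~\ref{prop:comb}). The cyclic process that we use to
obtain interlacing is a linear, probabilistic counterpart of the cyclic
pursuit system introduced in \cite{D}.

Section~\ref{sec:prelim} fixes notation and describes the discretization.
Section~\ref{sec:chain} studies the Markov chain. Section~\ref{sec:proof}
proves both theorems and gives an application to estimation.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Archimedean copulas and Kendall distribution functions}

We write
\[
  n:=d-1,\qquad N:=d-2,\qquad \eta:=\Big(\frac34\Big)^{N/2},\qquad
  \beta_N:=\frac{4\eta}{N\ln3}\quad(N\geq1),
\]
so that Theorem~\ref{thm:main}(3) reads $\alpha_d/\beta_N\to1$. The letter $c$
denotes positive constants that may change from line to line and depend only
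on $d$ and on the exponent under consideration.

We use the following results of McNeil and Ne\v{s}lehov\'a
\cite[Sections~3 and~4.2]{MN}; see also \cite[Theorem~2.1 and Lemma~2.4]{D}.
A function $\psi$ generates a copula $C\in\Car$ if and only if
\begin{equation}\label{eq:williamson}
  \psi(z)=\EE\big[(1-z/R)_+^{\,n}\big],\qquad z\geq0,
\end{equation}
for a random variable $R$ with values in $(0,\infty)$, called the radial
variable. (The law of $1/R$ is the Williamson measure of \cite{D,KDT}.)
Rescaling $R$ does not change $C$, and $K_C$ is the distribution function of
$\psi(R)$. With $\varphi(t):=\inf\{z\in[0,\infty]\colon\psi(z)=t\}$ this gives
\begin{equation}\label{eq:K}
  K_C(t)=\PP\big(R\geq\varphi(t)\big),\qquad
  K_C(t^-)=\PP\big(R>\varphi(t)\big),\qquad t\in[0,1].
\end{equation}
We have $C(\psi(z_1),\ldots,\psi(z_d))=\psi(z_1+\cdots+z_d)$ for all
$z_i\geq0$, and copulas are $1$-Lipschitz in each argument. Since also
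$(1-z/r)_+^n\in[0,1]$ is monotone in $r$, any two Archimedean copulas satisfy
\begin{equation}\label{eq:forward}
  \frac{d_\infty(C,\tilde C)}{d+1}\leq\|\psi-\tilde\psi\|_\infty
  \leq\sup_{z\geq0}\big|\PP(R>z)-\PP(\tilde R>z)\big| .
\end{equation}

The L\'evy distance $\rho(K,\tilde K)$ is the infimum of all $\varepsilon>0$
such that
$K(t-\varepsilon)-\varepsilon\leq\tilde K(t)\leq K(t+\varepsilon)+\varepsilon$
on $\R$. It is at most $\|K-\tilde K\|_\infty$. The completed graph
$\{(t,y)\colon K(t^-)\leq y\leq K(t)\}$ meets each line $t+y=\sigma$ in
exactly one point $(t_K(\sigma),y_K(\sigma))$. Both coordinates are
non-decreasing in $\sigma$, and
\begin{equation}\label{eq:levy}
  \rho(K,\tilde K)=\sup_\sigma|t_K(\sigma)-t_{\tilde K}(\sigma)|
  =\sup_\sigma|y_K(\sigma)-y_{\tilde K}(\sigma)| .
\end{equation}

\subsection{Discrete radial distributions}

For $M\geq2$ let $\cX_M$ be the open convex set of all
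$x=(w_1,\ldots,w_{M-1},P_1,\ldots,P_{M-1})$ with
\[
  w_1>\cdots>w_{M-1}>0,\qquad 1>P_1>\cdots>P_{M-1}>0,\qquad w_j<P_j .
\]
Put $P_0:=1$, $P_M:=w_M:=0$ and $p_j:=P_{j-1}-P_j$. The first lemma is the
recursion of \cite{GNZ}.

\begin{lemma}\label{lem:discrete}
For $x\in\cX_M$ there are unique numbers $0<r_1<\cdots<r_M=1$ with
\begin{equation}\label{eq:recursion}
  w_j=\sum_{i>j}p_i\Big(1-\frac{r_j}{r_i}\Big)^{n},\qquad 1\leq j<M,
\end{equation}
and they depend smoothly on $x$. The copula $C_x\in\Car$ with radial law
$\sum_jp_j\delta_{r_j}$ has Kendall distribution $\sum_jp_j\delta_{w_j}$.
Up to scaling, every radial law with exactly $M$ support points arises in this
way.
\end{lemma}

\begin{proof}
Suppose that $r_{j+1},\ldots,r_M$ have been found. On $(0,r_{j+1})$ the
function $z\mapsto\sum_{i>j}p_i(1-z/r_i)^n$ has negative derivative and
decreases from $P_j$ to $w_{j+1}$. As $w_{j+1}<w_j<P_j$, this determines
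$r_j$, and the implicit function theorem gives smoothness. Equation
\eqref{eq:recursion} says $\psi(r_j)=w_j$, which identifies the Kendall
distribution. Conversely, if $R$ has support $r_1<\cdots<r_M$, then
$w_j:=\psi(r_j)$ and $P_j:=\PP(R>r_j)$ define a point of $\cX_M$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $C\in\Car$, $K:=K_C$, $M\geq2$ and $\sigma_j:=2-2j/M$. There is
$x\in\cX_M$ such that $d_\infty(C_x,C)\leq3(d+1)/M$, $\max_jp_j\leq3/M$, and
\[
  |w_j-t_K(\sigma_j)|\leq\tfrac3M,\qquad|P_j-y_K(\sigma_j)|\leq\tfrac3M,
  \qquad1\leq j<M.
\]
\end{lemma}

\begin{proof}
Put $y_j:=y_K(\sigma_j)$, so that $y_0=1$, $y_M=0$ and
$0\leq y_{j-1}-y_j\leq2/M$. For $1\leq j<M$ put $z_j:=\varphi(t_K(\sigma_j))$.
By \eqref{eq:K} we have $\PP(R>z_j)\leq y_j\leq\PP(R\geq z_j)$, and
$0<z_j<\infty$ because $0<\sigma_j<2$. Set $z_M:=z_{M-1}$ and let $\tilde R$
have the law $\sum_{j=1}^M(y_{j-1}-y_j)\delta_{z_j}$. The survival functions
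of $R$ and $\tilde R$ differ by at most $2/M$, hence
$\|\psi-\tilde\psi\|_\infty\leq2/M$. In particular
$|\tilde\psi(z_j)-t_K(\sigma_j)|\leq2/M$ for $j<M$. Now perturb the points and
weights so that the points are strictly increasing and the weights are
positive. If the perturbation is small enough, Lemma~\ref{lem:discrete} and
\eqref{eq:forward} give the claim.
\end{proof}

\section{A Markov chain and its mixing rate}\label{sec:chain}

\subsection{Linearization}

Fix $x\in\cX_M$, call the points $r_j$ \emph{atoms}, and put
$m_j:=p_jr_j^{-n}$. For $z\in(0,1)$ and $k\in\{0,\ldots,N\}$ define
\[
  L_k(z):=\sum_{r_j>z}m_j(r_j-z)^k,\qquad
  \mu_z^k:=\frac1{L_k(z)}\sum_{r_j>z}m_j(r_j-z)^k\,\delta_{r_j}.
\]
We abbreviate $L:=L_N$ and $\mu_z:=\mu_z^N$, and set $L(1):=0$. The generator
of $C_x$ has right-hand derivative $-nL$, so by convexity
\begin{equation}\label{eq:h}
  h(z):=nzL(z)=n\sum_{r_j>z}p_j\,\frac{z}{r_j}\Big(1-\frac z{r_j}\Big)^N\leq1 .
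\end{equation}
For a real function $u$ on the atoms let $u_k(z):=\int u\,\dd\mu_z^k$. The
\emph{source} of $u$ is the function $s(r):=u(r)-u_N(r)$ on the atoms $r<1$.
By backward recursion, each source belongs to exactly one $u$ with $u(1)=0$.
Define
\[
  \Omega(x):=\sup\ n\,a\,L(b)\,|u_N(b)-u_N(a)|,
\]
where the supremum is over $0<a\leq b<1$ and all $u$ with $u(1)=0$ and
$|s|\leq1/h$.

\begin{lemma}\label{lem:linear}
For $x,\tilde x\in\cX_M$ we have
\[
  d_\infty(C_x,C_{\tilde x})\leq\|x-\tilde x\|_\infty
  \int_0^1\Big(d+1+2d\,\Omega\big(x+\tau(\tilde x-x)\big)\Big)\,\dd\tau .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon:=\|x-\tilde x\|_\infty$. All objects below belong to the
point $x+\tau(\tilde x-x)$, and a dot denotes the derivative in $\tau$. Put
$u(r_j):=\dot r_j/r_j$, so that $u(1)=0$, and
$e(z):=\sum_j\dot p_j(1-z/r_j)_+^n$. Summation by parts gives
$|e|\leq\max_j|\dot P_j|\leq\varepsilon$. Differentiating
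\eqref{eq:recursion} and \eqref{eq:williamson} we obtain
\[
  \dot w_j=e(r_j)-h(r_j)s(r_j),\qquad\dot\psi(z)=e(z)+h(z)u_N(z),
\]
the latter for $z\in(0,1)$ not an atom. In particular
$|s|\leq2\varepsilon/h$.

Let $\bv\in(0,1)^d$, $z_i:=\varphi(v_i)$ and $z:=\sum_iz_i$. The generator is
jointly Lipschitz in $\tau$ and its argument, and $nL\geq\psi$ by convexity.
Hence $z_i$ and $C(\bv)=\psi(z)$ are Lipschitz in $\tau$. For almost every
$(\bv,\tau)$ none of $z_1,\ldots,z_d,z$ is an atom. In that case
$\dot C(\bv)=0$ if $z>1$. If $z<1$, then $\dot z_i=\dot\psi(z_i)/(nL(z_i))$
yields
\[
  \dot C(\bv)=e(z)-\sum_{i=1}^d\frac{L(z)}{L(z_i)}\,e(z_i)
  +\sum_{i=1}^dn\,z_iL(z)\big(u_N(z)-u_N(z_i)\big).
\]
Since $L$ is non-increasing, $|\dot C(\bv)|\leq\varepsilon(d+1+2d\,\Omega)$.
Integrating in $\tau$ proves the bound for almost every $\bv$, and by
continuity for all $\bv$.
\end{proof}

\subsection{A cyclic process}

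For the rest of this section let $N\geq1$. Then $L$ is continuous and strictly
decreasing on $(0,1]$. We call $\ln(L(a)/L(b))$ the \emph{length} of the
interval $(a,b]\subset(0,1)$. We call $u$ \emph{harmonic on $(a,b]$} if its
source vanishes at all atoms in $(a,b]$, and we put
\[
  \omega(z):=\max_{0\leq k\leq N}u_k(z)-\min_{0\leq k\leq N}u_k(z).
\]

Define a process $(X_t)_{a\leq t<1}$ on $\{0,\ldots,N\}$, started at $X_a=k$,
as follows. Draw $Y\sim\mu_a^k$ and then $k$ independent uniform points in
$(a,Y)$. For $a\leq t<Y$ let $X_t$ be the number of these points that exceed
$t$. We say that the process \emph{lands} at $Y$. If $Y<1$, it is restarted at
time $Y$ in state $N$. Thus, almost surely, $X$ descends in unit steps, spends
a positive time in state $0$, and returns to $N$ when it lands. The landing
points form a Markov chain with kernel $\mu$, stopped at $1$.

\begin{lemma}\label{lem:process}
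The following assertions hold:
\begin{enumerate}
\item If $u$ is harmonic on $(a,b]$, then $u_{X_t}(t)$, $t\in[a,b]$, is a
right-continuous martingale, which equals $u(r)$ at a landing point $r$. In
particular, each $u_k(a)$ is a convex combination of $u_0(b),\ldots,u_N(b)$,
and $\omega(a)\leq\omega(b)$.
\item If $(z,z']\subset(a,1)$ has length $T$, then the probability that $X$
does not land in $(z,z']$ and $X_{z'}\geq1$ is at most $Ne^{-T/N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The joint law of $Y$ and the $k$ points is proportional to
$\sum_jm_j\delta_{r_j}(\dd r)\,\dd t_1\cdots\dd t_k$ on $\{a<t_i<r\}$.
Consequently, given the past up to time $t$ and $X_t=i$, the next landing
point has law $\mu_t^i$, and the $i$ remaining points are independent and
uniform between $t$ and that point. So $X$ is Markov. Under the assumption of
(1), $u_{X_t}(t)$ is therefore the conditional expectation of the value of $u$
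at the first landing point beyond $b$. This proves (1).

For (2) put $g(r):=(r-z')_+/(r-z)$. Given $X_z=i$, the probability in question
is
\[
  \int\big(1-(1-g)^i\big)\,\dd\mu_z^i\leq N\int g\,\dd\mu_z^i
  \leq N\int g\,\dd\mu_z\leq N\Big(\int g^N\,\dd\mu_z\Big)^{1/N}=Ne^{-T/N}.
\]
The second inequality holds because $g$ and $\dd\mu_z/\dd\mu_z^i$ are both
non-decreasing.
\end{proof}

The inequality $\omega(a)\leq\omega(b)$ corresponds to the monotonicity
property in \cite[Corollary~3.4]{D}. Our aim is to find the rate of this
contraction.

\subsection{An inequality for cross-ratios}

For an increasing sequence $y_0<y_1<\cdots$ in $(0,1)$ the density of
$\mu_{y_{j+1}}$ with respect to $\mu_{y_j}$ is
\begin{equation}\label{eq:density}
  f_j(y)=\frac{L(y_j)}{L(y_{j+1})}\Big(\frac{(y-y_{j+1})_+}{y-y_j}\Big)^N,
  \qquad y>y_j .
\end{equation}
The numbers $\kappa_j$ in the next proof form a chain sequence in the sense of
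Wall \cite{Wall}. The critical role of the value $1/4$ for such sequences is
classical.

\begin{lemma}[Cross-ratios]\label{lem:cross}
Let $k\geq1$ and $0<y_0<\cdots<y_{k+2}<1$. Let $\Delta$ be the length of
$(y_1,y_k]$ and suppose that
\[
  Z:=\sum_{j=0}^{k-1}\Big(f_j(y_{j+2})+\frac1{f_j(y_{j+3})}\Big)\leq1 .
\]
Then the following assertions hold:
\begin{enumerate}
\item $\Delta\leq2^{N/2}N\ln(2N)$.
\item For every $\xi\in(0,\frac1{10})$ there is $N_0$, depending only on
$\xi$, such that $\Delta\leq(1+8\xi)Z/\beta_N+N^2$ whenever $N\geq N_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g_j:=(y_{j+2}-y_{j+1})/(y_{j+2}-y_j)\in(0,1)$ for $0\leq j\leq k$ and
$\kappa_j:=(1-g_j)g_{j+1}$ for $0\leq j<k$. From \eqref{eq:density} we get
\begin{equation}\label{eq:Delta}
  \Delta=\sum_{j=1}^{k-1}\Big(N\ln\frac1{g_j}+\ln f_j(y_{j+2})\Big)
\end{equation}
and
\[
  \frac{f_j(y_{j+2})}{f_j(y_{j+3})}
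  =\Big(\frac{(y_{j+2}-y_{j+1})(y_{j+3}-y_j)}
             {(y_{j+2}-y_j)(y_{j+3}-y_{j+1})}\Big)^N=(1-\kappa_j)^N .
\]
The AM--GM inequality therefore gives
\begin{equation}\label{eq:kappa}
  2\sum_{j=0}^{k-1}(1-\kappa_j)^{N/2}\leq Z\leq1 .
\end{equation}
In particular $1-N\kappa_j\leq\frac14$, so $g_{j+1}\geq\kappa_j\geq1/(2N)$.

(1) Since $\kappa_j\kappa_{j+1}\leq g_{j+1}(1-g_{j+1})\leq\frac14$, one of any
two consecutive $\kappa_j$ is at most $\frac12$. Thus \eqref{eq:kappa} implies
$k-1\leq2^{N/2}$. Each term in \eqref{eq:Delta} is at most $N\ln(2N)$.

(2) Let $F(v):=\big(\frac43(1-v^2)\big)^{N/2}$ and $\Lambda:=Z/(2\eta)$. Then
\eqref{eq:kappa} gives $\sum_jF(\sqrt{\kappa_j})\leq\Lambda$. We first bound
$k$. For $N\geq12$,
\[
  F(v)\geq1+\tfrac{2N}3\big(\tfrac12-v\big),\qquad v\in[0,1].
\]
Indeed, the right-hand side is the tangent at $\frac12$, the function $F$ is
convex on $[(N-1)^{-1/2},1]$ and concave on $[0,(N-1)^{-1/2}]$, and
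$F(0)=(4/3)^{N/2}\geq1+N/3$. Summing
$\sqrt{\kappa_j}\leq(1-g_j+g_{j+1})/2$ gives
$\sum_j\sqrt{\kappa_j}\leq(k+1)/2$. Hence
\begin{equation}\label{eq:k}
  k\leq\Lambda+N/3 .
\end{equation}

Next choose $A=A(\xi)>0$ such that
\[
  \ln\frac1{2g}\leq\xi+A\ln\frac1{4g(1-g)},\qquad g\in(0,1).
\]
This is possible because the quotient of the two logarithms is bounded on
$(0,e^{-\xi}/2]$. For large $N$ we also have
\[
  A\ln\frac1{4\kappa}\leq\xi\big(1+F(\sqrt\kappa)\big),
  \qquad\kappa\in\big[\tfrac1{2N},1\big].
\]
This is trivial for $4\kappa\geq e^{-\xi/A}$. For smaller $\kappa$ the
left-hand side is at most $A\ln N$, whereas the right-hand side grows
exponentially in $N$. Since
$\prod_{j=0}^{k-1}\kappa_j\leq\prod_{j=1}^{k-1}g_j(1-g_j)$, the last two
displays yield
\[
  \sum_{j=1}^{k-1}\ln\frac1{2g_j}
  \leq\xi k+A\ln4+A\sum_{j=0}^{k-1}\ln\frac1{4\kappa_j}
  \leq2\xi k+\xi\Lambda+A\ln4 .
\]
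Insert this and
$\ln f_j(y_{j+2})\leq\ln\eta+f_j(y_{j+2})/\eta$ into \eqref{eq:Delta}. As
$\ln\eta=N\ln(\sqrt3/2)$, we obtain
\[
  \Delta\leq N\big((\ln\sqrt3+2\xi)k+\xi\Lambda+A\ln4\big)+2\Lambda .
\]
By \eqref{eq:k} this is at most $N(\ln\sqrt3+4\xi)\Lambda+N^2$ for large $N$.
It remains to note that $N\Lambda\ln\sqrt3=Z/\beta_N$ and
$\ln\sqrt3>\frac12$.
\end{proof}

\subsection{The mixing rate}

Call $\beta\in(0,1)$ a \emph{mixing exponent} in dimension $d$ if
\[
  \omega(a)\leq2\Big(\frac{L(b)}{L(a)}\Big)^{\beta}\omega(b)
\]
for all $M\geq2$, $x\in\cX_M$, $0<a\leq b<1$ and all $u$ that are harmonic on
$(a,b]$.

\begin{proposition}[Mixing]\label{prop:mixing}
For every $d\geq3$ there is a mixing exponent. As $d\to\infty$, there are
mixing exponents of size $(1-o(1))\beta_N$.
\end{proposition}

\begin{proof}
Fix $\delta\in(0,\frac1{100}]$ and put
\[
  T:=N\ln\frac N\delta,\qquad
  \delta':=\frac{\delta}{(1-\sqrt\delta)(1-\sqrt\delta-10\delta)}<1 .
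\]
Let $\Gamma$ be one of the upper bounds for $\Delta$ that
Lemma~\ref{lem:cross} provides when $Z\leq\delta'$, and let
$\Theta:=5T+\Gamma+1$. We claim that
\begin{equation}\label{eq:claim}
  \omega(a)\leq(1-\delta)\,\omega(b)
\end{equation}
whenever $u$ is harmonic on an interval $(a,b]$ of length $\Theta$. Iterating
\eqref{eq:claim} and using Lemma~\ref{lem:process}(1) shows that
$\delta/\Theta$ is a mixing exponent. With $\Gamma$ from
Lemma~\ref{lem:cross}(1) this is the first assertion. With
$\Gamma=(1+8\xi)\delta'/\beta_N+N^2$ we get
$\delta/(\Theta\beta_N)\to\delta/((1+8\xi)\delta')$ as $N\to\infty$. This limit
tends to $1$ as $\xi,\delta\downarrow0$, which gives the second assertion.

Suppose that \eqref{eq:claim} fails. After an affine change of $u$ we may
assume that all $u_i(b)$ lie in $[0,1]$ and that there are indices $i_A<i_B$
with
\[
  u_{i_A}(a)=1-\delta_A,\qquad u_{i_B}(a)=\delta_B,\qquad
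  \delta_A+\delta_B\leq\delta .
\]
Run two independent copies $A$ and $B$ of the cyclic process from time $a$,
started in $i_A$ and $i_B$. The martingales $V^A_t:=u_{A_t}(t)$ and
$V^B_t:=u_{B_t}(t)$, $t\in[a,b]$, take values in $[0,1]$. Let
$Y_0,Y_2,Y_4,\ldots$ be the landing points of $A$ and $Y_1,Y_3,\ldots$ those
of $B$. Both sequences are kept constant once they have reached $1$.

\emph{Step 1: the landing points interlace.} By Doob's maximal inequality the
event
\[
  G:=\big\{V_t^A\geq1-\sqrt\delta\text{ and }V_t^B\leq\sqrt\delta
  \text{ for all }t\in[a,b]\big\}
\]
has probability at least $1-\sqrt\delta$. On $G$ we have $A_t\neq B_t$ for all
$t\in[a,b]$. The processes descend in unit steps and land only from state $0$.
So the one in the lower state lands first, after which it is in the higher
state. Hence, on $G$, the landing points in $(a,b]$ are $Y_0<Y_1<Y_2<\cdots$,
in this order.

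Consider five disjoint subintervals of $(a,b]$ of length $T$: two adjacent
ones at the left end and three adjacent ones at the right end. If $G$ occurs
and one of them contains no landing point, then at least one of the two
processes is not in state $0$ at its right endpoint. By
Lemma~\ref{lem:process}(2) this has probability at most $2\delta$ for each
subinterval. Let $G^*\subset G$ be the event that, in addition, all five
subintervals contain a landing point. Then
$\PP(G^*)\geq1-\sqrt\delta-10\delta$. On $G^*$ the landing points in $(a,b]$
are $Y_0<\cdots<Y_{k+2}$ for some $k\geq2$, and
\begin{equation}\label{eq:long}
  (Y_1,Y_k]\text{ has length at least }\Theta-5T>\Gamma .
\end{equation}

\emph{Step 2: a bound for the likelihood ratios.} Let $S_j$ be the set of
atoms $r\in(a,b]$ with $u(r)\geq1-\sqrt\delta$ if $j$ is even, and with
$u(r)\leq\sqrt\delta$ if $j$ is odd. Let $G_j$ be the event that
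$Y_0<\cdots<Y_j$ and $Y_i\in S_i$ for all $i\leq j$. Define $f_j$ by
\eqref{eq:density} with the points $Y_j,Y_{j+1}$, and put
\[
  Z:=\sum_{j\geq0}\ind_{G_{j+3}}\Big(f_j(Y_{j+2})+\frac1{f_j(Y_{j+3})}\Big).
\]
For a set $S$ of atoms let $\pi^-(z,S)$ and $\pi^+(z,S)$ be the
$\mu_z\otimes\mu_z$-measures of $\{(y,y')\colon y\in S,\ y<y'\}$ and
$\{(y,y')\colon y\in S,\ y>y'\}$. Their sum is at most $\mu_z(S)$.

Given $Y_0,\ldots,Y_{j+1}$, and on $G_{j+1}$, the points $Y_{j+2}$ and
$Y_{j+3}$ are independent with laws $\mu_{Y_j}$ and $\mu_{Y_{j+1}}$.
Multiplication by $f_j$ turns the first law into the second. Division by $f_j$
turns the second into a measure dominated by the first. On $G_{j+3}$ we have
$Y_{j+2}<Y_{j+3}$, $Y_{j+2}\in S_{j+2}$ and $Y_{j+3}\in S_{j+1}$. Therefore
\begin{align*}
  \EE\big[\ind_{G_{j+3}}f_j(Y_{j+2})\big]
  &\leq\EE\big[\ind_{G_{j+1}}\,\pi^-(Y_{j+1},S_{j+2})\big],\\
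  \EE\big[\ind_{G_{j+3}}/f_j(Y_{j+3})\big]
  &\leq\EE\big[\ind_{G_{j}}\,\pi^+(Y_{j},S_{j+1})\big].
\end{align*}
Summing over $j$ and shifting the index in the first line gives
\[
  \EE Z\leq\sum_{j\geq0}\EE\big[\ind_{G_j}\,\mu_{Y_j}(S_{j+1})\big]
  =\sum_{j\geq0}\PP\big(G_j\cap\{Y_{j+2}\in S_{j+1}\}\big).
\]
The events with even $j$ on the right are pairwise disjoint, because $S_{j+1}$
and $S_{j+2}$ are disjoint. On each of them $V^A$ reaches $[0,\sqrt\delta]$.
By the maximal inequality their total probability is at most
$\delta_A/(1-\sqrt\delta)$. The same argument applies to odd $j$ and $V^B$.
Hence $\EE Z\leq\delta/(1-\sqrt\delta)$.

It follows that $Z\leq\delta'$ for some outcome in $G^*$. For this outcome $Z$
is the sum in Lemma~\ref{lem:cross} for the points $Y_0<\cdots<Y_{k+2}$. So
$(Y_1,Y_k]$ has length at most $\Gamma$, contradicting \eqref{eq:long}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

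\subsection{The H\"older bound in arbitrary dimension}

Sources are large where $h$ is small, so we use paths along which $h$ is
bounded below. For $x\in\cX_M$ and $\lambda\in[0,1)$ define
$x^\lambda\in\cX_M$ by
\[
  w_j^\lambda:=(1-\lambda)w_j+\tfrac\lambda4(1+P_j),\qquad
  P_j^\lambda:=(1-\lambda)P_j+\tfrac{3\lambda}4,\qquad1\leq j<M .
\]
Then $w_j^\lambda\geq\lambda/4$ and $P_j^\lambda-w_j^\lambda\geq\lambda/4$.
The point $x^\lambda$ is affine and $1$-Lipschitz in each of $x$ and $\lambda$.

\begin{lemma}\label{lem:speed}
At the point $x^\lambda$ we have $h(r_j)\geq2^{-n-2}\lambda$ for all $j<M$.
\end{lemma}

\begin{proof}
Let $r:=r_j$. If $2r\geq1$, then $r/r_i\geq1-r/r_i$ for all $i$, so
\eqref{eq:h} gives $h(r)\geq\psi(r)\geq\lambda/4$. Otherwise choose $i<M$ with
$r_i\leq2r<r_{i+1}$. Then
\begin{align*}
  \tfrac\lambda4\leq P_i^\lambda-w_i^\lambda\leq\PP(R>2r)-\psi(2r)
  &=\EE\big[\ind_{\{R>2r\}}\big(1-(1-2r/R)^n\big)\big]\\
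  &\leq2n\,\EE\big[\ind_{\{R>2r\}}\,r/R\big]\leq2^nh(r).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:Omega}
Let $d\geq3$ and let $\beta$ be a mixing exponent. Then
$\Omega(x^\lambda)\leq c\,\lambda^{\beta-1}$ for all $M$, $x\in\cX_M$ and
$\lambda\in(0,1)$.
\end{lemma}

\begin{proof}
Let $a$, $b$ and $u$ be as in the definition of $\Omega(x^\lambda)$. The
source at atoms $r\leq a$ affects neither $u_N(a)$ nor $u_N(b)$, so we may
assume that it vanishes there. For $i\in\mathbb Z$ let $I_i$ be the set of
atoms $r\in(a,1)$ with $e^i\leq L(b)/L(r)<e^{i+1}$. Write $u=\sum_iu^{(i)}$,
where $u^{(i)}(1)=0$ and $u^{(i)}$ has source $s\ind_{I_i}$. Since
$naL(b)\leq h(b)\leq1$, Lemma~\ref{lem:speed} gives
\[
  naL(b)\,|s(r)|\leq\frac{naL(b)}{h(r)}
  \leq\min\{e^{i+1},\,2^{n+2}/\lambda\},\qquad r\in I_i .
\]

The value $u^{(i)}(r)$ is the expected sum of $s\ind_{I_i}$ along the chain
with kernel $\mu$ started at $r$. For $y>z$ we have
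$L(y)\leq L(z)\,\mu_z((y,1])$, and hence $\int L\,\dd\mu_z\leq L(z)/2$. So the
expected sum of $L$ along the chain started at $z$ is at most $2L(z)$.
Applied at the first visit to $I_i$, this shows that the expected number of
visits to $I_i$ is at most $2e$. Consequently,
\[
  naL(b)\,\|u^{(i)}\|_\infty\leq c\min\{e^i,1/\lambda\}.
\]

For $i\geq1$ define $b_i\geq b$ by $L(b_i)=e^{1-i}L(b)$. Then $u^{(i)}$ is
harmonic on $(a,b_i]$. Lemma~\ref{lem:process}(1) on $(a,b]$ and the mixing
inequality on $(b,b_i]$ yield
\[
  |u^{(i)}_N(b)-u^{(i)}_N(a)|\leq4e^{-\beta(i-1)}\|u^{(i)}\|_\infty .
\]
For $i\leq0$ we use the trivial bound $2\|u^{(i)}\|_\infty$. Altogether,
\[
  \Omega(x^\lambda)\leq c\sum_{i\leq0}e^i
  +c\sum_{i\geq1}e^{-\beta i}\min\{e^i,1/\lambda\}\leq c\,\lambda^{\beta-1}.
  \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:holder}
For $d\geq3$ every mixing exponent is admissible.
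\end{proposition}

\begin{proof}
Let $\beta$ be a mixing exponent, let $C_1,C_2\in\Car$ and put
$\rho:=\rho(K_{C_1},K_{C_2})$. We may assume $\rho<\frac12$. For $M\geq12$ let
$x,\tilde x\in\cX_M$ be the approximations of $C_1,C_2$ from
Lemma~\ref{lem:approx}. By \eqref{eq:levy},
$\|x-\tilde x\|_\infty\leq\varepsilon:=\rho+6/M<1$. Apply
Lemma~\ref{lem:linear} to the three segments
\begin{equation}\label{eq:path}
  x\ \longrightarrow\ x^\varepsilon\ \longrightarrow\ \tilde x^\varepsilon
  \ \longrightarrow\ \tilde x .
\end{equation}
The outer segments consist of the points $x^\lambda$ and $\tilde x^\lambda$
with $\lambda\leq\varepsilon$. The middle one consists of the points
$y^\varepsilon$ with $y$ between $x$ and $\tilde x$. Lemma~\ref{lem:Omega}
therefore gives
\[
  d_\infty(C_x,C_{\tilde x})\leq c\int_0^\varepsilon\lambda^{\beta-1}\,\dd\lambda
  +c\,\varepsilon\cdot\varepsilon^{\beta-1}\leq c\,\varepsilon^\beta .
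\]
Letting $M\to\infty$ completes the proof.
\end{proof}

\subsection{Dimensions two, three and four}

In low dimension $\Omega$ can be estimated directly. Let $u$ be as in the
definition of $\Omega$, and write $s_j:=s(r_j)$ and $U_k:=L_ku_k$. Between the
atoms, $L_0$ and $U_0$ are constant, and $L_k'=-kL_{k-1}$ and $U_k'=-kU_{k-1}$
for $k\geq1$. When $z$ passes an atom $r_j$ from right to left, $L_0$ increases
by $m_j$ and $U_0$ changes by $m_ju(r_j)$, while the functions with $k\geq1$
are continuous. All $U_k$ vanish on $[r_{M-1},1)$.

\begin{proposition}\label{prop:lipschitz}
For $d\in\{2,3\}$ inequality \eqref{eq:holder} holds with $\alpha=1$ and
$c=3d+1$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:approx} and~\ref{lem:linear} it suffices to show
$\Omega\leq1$. For $d=2$ the function $u_0$ is constant between the atoms, and
its jump at $r_j$ has modulus
\[
  \frac{m_j|s_j|}{L(r_j^-)}\leq
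  \frac1{r_j}\Big(\frac1{L(r_j)}-\frac1{L(r_j^-)}\Big).
\]
Summing over $r_j\in(a,b]$ gives $|u_0(b)-u_0(a)|\leq1/(aL(b))$.

For $d=3$ the function $D:=U_1L_0-U_0L_1$ is constant between the atoms, and
its jump at $r_j$ has modulus $m_jL(r_j)|s_j|\leq m_j/(2r_j)$. So
$|D|\leq L_0/(2a)$ on $[a,1)$. Since $u_1'=D/L^2$ and $(1/L)'=L_0/L^2$, we get
$|u_1(b)-u_1(a)|\leq1/(2aL(b))$.
\end{proof}

For $d=4$ we combine two classical devices from oscillation theory: the
quadratic functional for third-order equations (see \cite{Lazer}) and a
monotone amplitude of Sonin--P\'olya type.

\begin{proposition}\label{prop:four}
For $d=4$ and $\rho:=\rho(K_{C_1},K_{C_2})$ we have
$d_\infty(C_1,C_2)\leq c\,\rho^{2/3}\ln(e/\rho)$, the right-hand side being
$0$ for $\rho=0$.
\end{proposition}

\begin{proof}
We show that
\begin{equation}\label{eq:four}
  \Omega(x^\lambda)\leq c\,\lambda^{-1/3}\ln(e/\lambda)
\end{equation}
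if $\lambda\geq M^{-3}$ and the weights of $x$ are at most $3/M$. The
proposition then follows by integrating along \eqref{eq:path}. Indeed, by
Lemma~\ref{lem:Omega} the contribution of the range $\lambda<M^{-3}$ tends to
$0$ as $M\to\infty$. From now on all objects refer to $x^\lambda$, so that
\begin{equation}\label{eq:spread}
  p_j\leq4\lambda^{1/3},\qquad
  w_j-w_l\geq\tfrac\lambda4\,(p_{j+1}+\cdots+p_l)\quad(j<l<M).
\end{equation}

\emph{Step 1: an amplitude bound.} Put
\[
  A:=U_2L_1-U_1L_2,\quad B:=U_2L_0-U_0L_2,\quad D:=U_1L_0-U_0L_1,\quad
  V:=L_0L_2-L_1^2,
\]
as well as $Y:=A/L$ and $X:=B-2L_1Y$. Between the atoms we have $A'=-B$,
$B'=-2D$ and $D'=V'=0$, so $B^2-4AD$ is constant there. The identity
$AL_0-BL_1+DL_2=0$ shows that $B^2-4AD=X^2+4VY^2$. Hence
$Q:=(4Y^2+X^2/V)^{1/2}$ is constant between the atoms, where we set $Q:=0$ on
$[r_{M-1},1)$. When $z$ passes $r_j$ from right to left, $Y$ is continuous,
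$X$ changes by $-m_jL(r_j)s_j$, and $V$ increases by $m_jL(r_j)$ to the value
\[
  V_j:=\sum_{j\leq i<M}m_iL(r_i)=\sum_{j\leq i<M}\frac{p_ih(r_i)}{3r_i^4}.
\]
So $Q$ increases by at most
$m_jL(r_j)|s_j|/\sqrt{V_j}\leq p_j/(r_j^4\sqrt{V_j})$. Since $u_2'=2Y/L$, we
obtain
\begin{equation}\label{eq:amplitude}
  L(z)\,|u_2'(z)|\leq Q(z)\leq\sum_{z<r_j<1}\frac{p_j}{r_j^4\sqrt{V_j}} .
\end{equation}

\emph{Step 2: one dyadic block.} Fix $t>0$, let
$J:=\{j<M\colon t<r_j\leq2t\}$, and put $H_j:=\sum_{i\in J,\,i\geq j}p_i$. We
claim that
\begin{equation}\label{eq:hblock}
  h(r_j)\geq c\,(\lambda+\lambda^{2/3}H_j),\qquad j\in J.
\end{equation}
By Lemma~\ref{lem:speed} and $p_j\leq4\lambda^{1/3}$ it is enough to prove
$h(r_j)\geq c\lambda^{2/3}H$ when $H:=H_{j+1}>0$. Let $l\in J$ be the smallest
index with $p_{j+1}+\cdots+p_l\geq H/2$. Then also $H_l\geq H/2$. Put
$\zeta:=(r_l-r_j)/r_j$. Convexity of $\psi$ and \eqref{eq:spread} give
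$h(r_j)\zeta\geq w_j-w_l\geq\lambda H/8$. Keeping only the indices $i\in J$
with $i\geq l$ in \eqref{eq:h} gives $h(r_j)\geq cH\zeta^2$. Together these
yield $h(r_j)^3\geq c\lambda^2H^3$, proving \eqref{eq:hblock}.

Since $\sum_{i\in J,\,i\geq j}p_iH_i\geq H_j^2/2$, it follows that
$V_j\geq c\,t^{-4}(\lambda H_j+\lambda^{2/3}H_j^2)$. Therefore
\[
  \sum_{j\in J}\frac{p_j}{r_j^4\sqrt{V_j}}
  \leq\frac c{t^2}\int_0^1\frac{\dd H}{\sqrt{\lambda H+\lambda^{2/3}H^2}}
  \leq\frac c{t^2}\,\lambda^{-1/3}\ln(e/\lambda).
\]
Summing over $t=z,2z,4z,\ldots$ in \eqref{eq:amplitude} gives
$L(z)|u_2'(z)|\leq cz^{-2}\lambda^{-1/3}\ln(e/\lambda)$. Finally,
$aL(b)|u_2(b)-u_2(a)|\leq a\int_a^bL(z)|u_2'(z)|\,\dd z$, and \eqref{eq:four}
follows.
\end{proof}

\subsection{Upper bounds for the exponent}

Splitting a single atom already rules out Lipschitz continuity for $d\geq4$.

\begin{proposition}\label{prop:two}
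For $d\geq3$ we have $\alpha_d\leq2/(d-1)$.
\end{proposition}

\begin{proof}
Let $1/R$ take the values $1\pm\delta$ with probability $\frac12$ each, and
let $\psi_\delta$ and $C_\delta$ be the corresponding generator and copula.
The Kendall distribution of $C_\delta$ is supported in $[0,(2\delta)^n]$, so
$\rho(K_{C_\delta},K_{C_0})\leq(2\delta)^n$. For fixed $z\in(0,1)$,
\[
  \psi_\delta(z)^{1/n}=1-z+\frac{n-1}2\cdot\frac{z^2}{1-z}\,\delta^2+O(\delta^4).
\]
At the point $\bv:=(\psi_\delta(\frac14),\psi_\delta(\frac14),1,\ldots,1)$ we
therefore have
\begin{align*}
  C_\delta(\bv)^{1/n}&=\psi_\delta(\tfrac12)^{1/n}
  =\tfrac12+\tfrac{n-1}4\,\delta^2+O(\delta^4),\\
  C_0(\bv)^{1/n}&=2\psi_\delta(\tfrac14)^{1/n}-1
  =\tfrac12+\tfrac{n-1}{12}\,\delta^2+O(\delta^4).
\end{align*}
So $d_\infty(C_\delta,C_0)\geq c\,\delta^2$ for small $\delta$, and every
admissible $\alpha$ satisfies $n\alpha\leq2$.
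\end{proof}

For large $d$ we use equally spaced atoms, weighted so that the chain almost
always skips exactly one of them. Even and odd atoms then hardly communicate,
and a perturbation of a very light atom is felt far away.

\begin{proposition}\label{prop:comb}
We have $\alpha_d\leq(1+o(1))\beta_N$ as $d\to\infty$.
\end{proposition}

\begin{proof}
Fix $\xi>0$ and put
\[
  q:=3^{-N/2},\qquad\vartheta:=1-(2+\xi)\eta,\qquad b_k:=(k/2)^Nq^{k-2}.
\]
Then $b_1=b_3=\eta$, $b_2=1$, and $b_{k+1}/b_k\leq(4/(3\sqrt3))^N$ for
$k\geq3$. Hence for all sufficiently large $N$ we have $\vartheta>\frac12$ and
\begin{equation}\label{eq:b}
  b_1+\sum_{k\geq3}(k-2)\,\vartheta^{2-k}\,b_k<(2+\xi)\eta .
\end{equation}
Fix such an $N$, and let $M$ be large.

Let $C$ have the radial law $\sum_{j=1}^Mp_j\delta_j$ with $p_j$ proportional
to $j^nq^j$, and let $w_j:=\psi(j)$. Define $\tilde C$ by the same weights and
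atoms $\tilde r_j=je^{D_j}$. Here $D_M:=0$, $D_{M-1}:=M^{-2}$, and the
remaining atoms are determined by $\tilde\psi(\tilde r_j)=w_j$ for $j\leq M-2$.
This is possible by Lemma~\ref{lem:discrete}, because we have merely lowered
$w_{M-1}$ to another positive value. The two Kendall distributions differ only
in the position of one atom, so
\begin{equation}\label{eq:close}
  \rho(K_C,K_{\tilde C})\leq\|K_C-K_{\tilde C}\|_\infty=p_{M-1}\leq c\,M^nq^M .
\end{equation}

Subtract the two instances of \eqref{eq:recursion} and apply the mean value
theorem to the functions $t\mapsto(1-\frac j{j+k}e^t)^n$. This gives
\begin{equation}\label{eq:mean}
  \sum_{k=1}^{M-j}a_{jk}\,(D_j-D_{j+k})=0,\qquad j\leq M-2,
\end{equation}
with $a_{jk}=p_{j+k}\,\zeta_{jk}(1-\zeta_{jk})^N>0$, where
$\zeta_{jk}=\frac j{j+k}e^t$ for some $t$ between $0$ and $D_j-D_{j+k}$. By
backward induction all $D_j$ lie in $[0,M^{-2}]$. Consequently
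$\zeta_{jk}=\frac j{j+k}(1+O(M^{-2}))$ and
$1-\zeta_{jk}=\frac k{j+k}(1+O(M^{-1}))$. After multiplying each equation in
\eqref{eq:mean} by a constant we may thus assume that $a_{j2}=1$ and
$a_{jk}=(1+o(1))b_k$ as $M\to\infty$, uniformly in $j$ and $k$.

Put $E_j:=D_j-D_{j+1}$ and $A_j:=\sum_ka_{jk}\geq1$. Then \eqref{eq:mean}
reads
\[
  A_jE_j=-(A_j-a_{j1})E_{j+1}-\sum_{k\geq3}a_{jk}\,(E_{j+2}+\cdots+E_{j+k-1}).
\]
If $|E_i|\geq\vartheta|E_{i+1}|$ for all $i$ with $j<i\leq M-2$, then this
identity and \eqref{eq:b} give, for large $M$,
\[
  |E_j|\geq\Big(1-a_{j1}-\sum_{k\geq3}(k-2)\,\vartheta^{2-k}a_{jk}\Big)|E_{j+1}|
  \geq\vartheta\,|E_{j+1}| .
\]
Since $E_{M-1}=M^{-2}$, backward induction yields $|E_1|\geq M^{-2}\vartheta^M$.

At $\bv:=(w_1,w_1,1,\ldots,1)$ we have
\[
  C(\bv)=\psi(2)=\tilde\psi(\tilde r_2),\qquad
  \tilde C(\bv)=\tilde\psi(2\tilde r_1)=\tilde\psi(\tilde r_2e^{E_1}).
\]
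Both arguments of $\tilde\psi$ lie in $[2,\frac52]$. On this interval
$-\tilde\psi'\geq c$, since the atom $\tilde r_3\in[3,4]$ has weight bounded
below independently of $M$. Thus
$d_\infty(C,\tilde C)\geq c\,M^{-2}\vartheta^M$. Comparing with
\eqref{eq:close} as $M\to\infty$ shows that
\[
  \alpha_d\leq\frac{\ln\vartheta}{\ln q}
  =\frac{-2\ln(1-(2+\xi)\eta)}{N\ln3}.
\]
Hence $\limsup_{d\to\infty}\alpha_d/\beta_N\leq1+\xi/2$, and $\xi>0$ was
arbitrary.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) is Proposition~\ref{prop:lipschitz}. For $d\geq3$,
Propositions~\ref{prop:mixing} and~\ref{prop:holder} give an admissible
exponent and the lower bound in (3). The upper bound in (3) is
Proposition~\ref{prop:comb}. Assertion (2) follows from
Propositions~\ref{prop:four} and~\ref{prop:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
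If copulas $C_k$ converge uniformly to $C$ and $\bU_k\sim C_k$, then
$C_k(\bU_k)\to C(\bU)$ in distribution. So $C\mapsto K_C$ is continuous on the
compact set of all $d$-dimensional copulas, and \eqref{eq:holder} extends to
the closure of $\Car$. The map is therefore a homeomorphism of this closure
onto its image.

Let $K\in\cK$ and $W\sim K$, and let $K_k$ be the distribution function of
$(\lfloor kW\rfloor-1)_+/k$, $k\geq2$. This distribution has an atom at $0$,
and each of its positive atoms $t$ satisfies
$K_k(t^-)=K((t+\frac1k)^-)\geq t+\frac1k$. By Lemma~\ref{lem:discrete} we have
$K_k=K_{C_k}$ for some $C_k\in\Car$; if $0$ is the only atom, take a constant
radial variable. Since $K_k\to K$, the sequence $(C_k)$ is Cauchy by
\eqref{eq:holder}, and its limit $C$ satisfies $K_C=K$. Thus the image of the
closure is $\cK$.

If $C\in\Car$ and $t\in(0,1)$, then \eqref{eq:K} and \eqref{eq:williamson}
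give $K(t^-)=\PP(R>\varphi(t))>\psi(\varphi(t))=t$. Conversely, suppose that
$K(t^-)>t$ on $(0,1)$. Scale the radial variable $R_k$ of $C_k$ so that
$\psi_k(1)=\frac12$. Along a subsequence, $R_k$ converges in distribution to
some $R$ with values in $[0,\infty]$. Then
$\psi_k(z)\to\psi(z):=\EE[(1-z/R)_+^n]$ for all $z>0$. If $t<\psi(z)$, then
$K_k(t)\leq\PP(R_k\geq z)$ for large $k$. By the portmanteau theorem,
\[
  K\big(\psi(z)^-\big)\leq\PP(R\geq z),\qquad z>0 .
\]
Let $a:=\PP(R=\infty)=\lim_{z\to\infty}\psi(z)\leq\frac12$ and
$b:=\PP(R>0)=\lim_{z\downarrow0}\psi(z)\geq\frac12$. Letting $z\to\infty$ and
$z\downarrow0$ gives $K(a^-)\leq a$ and $K(b^-)\leq b$. This forces $a=0$ and
$b=1$. Hence $\psi$ is a generator and $\psi_k\to\psi$ uniformly along the
subsequence. By \eqref{eq:forward}, $\psi$ generates $C$.
\end{proof}

We finally apply these results to the rank-based estimator of \cite{GNZ}. For
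an i.i.d.\ sample $\bU_1,\ldots,\bU_\nu$ from $C\in\Car$ put
$W_i:=\#\{l\colon\bU_l<\bU_i\}/(\nu+1)$, with the inequality understood in
every component. Let $\hat K_\nu$ be the empirical distribution function of
$W_1,\ldots,W_\nu$. Since $\bU_l<\bU_i$ implies $W_l<W_i$, we have
$\hat K_\nu(W_i^-)\geq\frac{\nu+1}\nu W_i$, and hence $\hat K_\nu(t^-)>t$ on
$(0,1)$. The estimator $\hat C_\nu$ is the unique element of $\Car$ with
Kendall distribution function $\hat K_\nu$.

\begin{corollary}\label{cor:rate}
For every $d\geq2$ and every admissible $\alpha$,
\[
  \sup_{C\in\Car}\EE\,d_\infty(\hat C_\nu,C)\leq c\,\nu^{-\alpha/2}.
\]
In particular, the bound is $c\,\nu^{-1/2}$ for $d\leq3$.
\end{corollary}

\begin{proof}
Let $\Delta_1$ be the uniform distance between $C$ and the empirical
distribution function of the $\bU_i$. Let $\Delta_2$ be the uniform distance
between $K_C$ and the empirical distribution function of the $C(\bU_i)$. Then
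$|W_i-C(\bU_i)|\leq\Delta_1+1/\nu$, so
$\rho(\hat K_\nu,K_C)\leq\Delta_1+\Delta_2+1/\nu$. Kiefer's inequality
\cite{Kiefer} gives $\PP(\sqrt\nu\,\Delta_i>t)\leq c\,e^{-t^2}$ for all $t>0$,
with $c$ depending only on the dimension. Now apply \eqref{eq:holder} and
Jensen's inequality.
\end{proof}

\begin{remark}
Two comments on the scope of Theorem~\ref{thm:main} are in order.
\begin{enumerate}
\item Assertion (3) remains true if $\rho$ is replaced by the Kolmogorov
distance. That distance dominates $\rho$, and it is the one estimated in
\eqref{eq:close}. The exponential decay of the exponent is therefore not
caused by the choice of the L\'evy metric.
\item We have not determined the exact value of $\alpha_d$ for any fixed
$d\geq5$. Nor do we know whether the logarithm in
Proposition~\ref{prop:four} can be removed, or whether the rate in
Corollary~\ref{cor:rate} is sharp for $d\geq4$.
\end{enumerate}
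\end{remark}

\end{document}
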